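\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\hS}{(\textsc{h}_{\mathrm{S}})}
\newcommand{\hV}{(\textsc{h}_{V})}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[The Furi--Pera conjecture in dimension two]{Bound sets and forced oscillations on surfaces:\\ the Furi--Pera conjecture in dimension two}
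\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C25, 34C40, 47H11, 53C22, 70K40.}
\keywords{Periodic solutions, continuation theorems, bound sets, Nagumo--Hartman condition, forced oscillations, closed geodesics.}

\begin{abstract}
We prove that a particle constrained to a compact Riemannian surface with nonzero Euler characteristic, and driven by a bounded $T$-periodic force, has a $T$-periodic motion. There is no friction, and the smooth metric is arbitrary. This settles the Furi--Pera conjecture in dimension two. For surfaces with boundary we obtain a Hartman--Knobloch theorem in a setting where the Nagumo estimate is false. That estimate is replaced by a separation property of the loops with bounded acceleration, which we prove by counting intersections with suitable closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the $T$-periodic solutions of the motion equation
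\begin{equation}\label{eq-main}
\nabla_{t}x'=f(t,x,x')
\end{equation}
on a compact Riemannian surface $M$, where the force $f$ is continuous, bounded and $T$-periodic in $t$. When $M$ lies in a Euclidean space, $\nabla_{t}x'$ is the tangential part of the acceleration, and \eqref{eq-main} describes a unit mass sliding on $M$ without friction.

For a Euclidean ball, the model result is the theorem of Hartman \cite{Ha} and Knobloch \cite{Kn}. It has two hypotheses. The first keeps the solutions away from the boundary. For a domain $\{V\leq0\}$, in the form given by Bebernes \cite{Be} and Mawhin \cite{Ma}, it is
\begin{equation}\label{eq-hartman}
\langle V''(x)y,y\rangle+\langle V'(x),f(t,x,y)\rangle\geq0\quad\text{whenever $V(x)=0$ and $\langle V'(x),y\rangle=0$.}
\end{equation}
The second, the Nagumo--Hartman condition, bounds the velocity of all the solutions that stay in the domain. This scheme became the method of bound sets \cite{GaMa}. Amster and Haddad \cite{AmHa} applied it to some non-convex domains, and Feltrin and Zanolin \cite{FeZa} to a class of $\phi$-Laplacian operators. In all these works, an a priori estimate of the velocity is essential.

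On a curved surface such an estimate may fail even for $f=0$, because a closed geodesic can be travelled any number of times in one period. Friction restores it. With friction, a periodic solution exists on every closed manifold with nonzero Euler characteristic, by Benci and Degiovanni \cite{BeDe} and Furi and Pera \cite{FuPe93}; Polekhin \cite{Po15} treated surfaces with boundary. Without friction, Furi and Pera proved existence on the round sphere \cite{FuPe91}, and then on the round spheres of even dimension \cite{FuPe93b}, by attaching a winding number to the fast solutions. They conjectured that the conclusion holds on every closed manifold with nonzero Euler characteristic (see also \cite{Fu}). The question is recorded as open in \cite{BCFP12,BCFP13}. The other frictionless results known to us assume either a Lagrangian structure, as in Bolotin and Kozlov \cite{BoKo}, or that every geodesic leaves the domain, as in Polekhin \cite{Po20}.

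Our aim is to prove the conjecture for surfaces, together with its counterpart for bound sets. We show (Theorem~\ref{th-main}) that \eqref{eq-main} has a $T$-periodic solution as soon as
\begin{itemize}[leftmargin=28pt]
\item[$(i)$] the Euler characteristic $\chi(M)$ is not zero;
\item[$(ii)$] condition \eqref{eq-hartman} holds on the boundary of $M$, if there is one.
\end{itemize}
Nothing is assumed about the curvature or the closed geodesics of $M$. The argument is strictly two-dimensional, and we make no claim in higher dimensions.

The idea is to separate the long solutions from the short ones, instead of excluding them. A periodic solution of large length $L$ has geodesic curvature $O(L^{-2})$. If it were a geodesic, the number of its intersections with a closed geodesic $\beta$ would be stable under deformation. A solution, however, can become tangent to $\beta$. We find five classes of closed geodesics for which the intersection number can be corrected so as to be locally constant. In the absence of these classes, a small Finsler perturbation leaves only closed geodesics of odd Morse index, and a minimax argument in even degree shows that this is impossible. Finitely many corrected intersection numbers then bound $L$ on each connected set of solutions.

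Several ingredients come from earlier work. Replacing a bound by an integer invariant is the idea of \cite{FuPe91}. Counting crossings of closed geodesics goes back to Birkhoff \cite{Bi}. The use of curve shortening to force closed geodesics that cross given ones is due to Angenent \cite{An}. Alves and Mazzucchelli \cite{AlMa} used it to prove that the geodesic flow of every closed orientable surface has a Birkhoff section, and our Section~\ref{sec-4} is inspired by their argument. Their theorem does not suffice here, since it gives no information on the degeneracy of the geodesics involved. The minimax class on the sphere is the second Lusternik--Schnirelmann class, and our saddles are variants of Conley's isolating blocks.

The paper is organized as follows. Section~\ref{sec-2} contains a continuation theorem and the main results. In Section~\ref{sec-3} we construct the corrected intersection numbers, and in Section~\ref{sec-4} we prove that there are enough of them. Section~\ref{sec-5} gives some applications. The facts we need about the curve shortening flow are in Appendix~\ref{app}.

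Surfaces and metrics are of class $\mathcal{C}^{\infty}$. We write $V'$ and $V''$ for the gradient and the Hessian, and $SN$ for the unit tangent bundle of $N$. Homology has coefficients in $\Z_{2}$.

\section{Main results}\label{sec-2}

Let $N$ be a closed, connected, orientable Riemannian surface, and let $T,F_{0}>0$. We denote by $\cL$ the set of the contractible $T$-periodic curves $x$ in $N$, of class $W^{2,\infty}$, such that $\|\nabla_{t}x'\|\leq F_{0}$ almost everywhere. We give $\cL$ the $\mathcal{C}^{1}$-topology, call its elements \emph{loops}, and write $L=L(x)$ for their length. The speed of a loop oscillates by at most $F_{0}T$, so the sets $\{L\leq R\}$ are compact. The following \emph{separation condition} takes the place of the Nagumo condition:
\begin{itemize}[leftmargin=32pt]
\item[$\hS$] for all $T,F_{0},R>0$, there is a compact and open subset $\cB$ of $\cL$ which contains $\{L\leq R\}$.
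\end{itemize}

\begin{theorem}\label{th-cont}
Suppose that $N$ satisfies $\hS$. Let $M=\{V\leq0\}\subseteq N$, where $V$ is smooth and $V'\neq0$ on $\partial M=\{V=0\}$ (possibly $M=N$). Assume that $\chi(M)\neq0$. Let $f(t,x,y)\in T_{x}M$ be continuous and bounded on $\R\times TM$, $T$-periodic in $t$, and such that
\begin{itemize}[leftmargin=32pt]
\item[$\hV$] $\langle V''(x)y,y\rangle+\langle V'(x),f(t,x,y)\rangle\geq0$, for all $t\in\R$, $x\in\partial M$ and $y\in T_{x}\partial M$.
\end{itemize}
Then \eqref{eq-main} has a $T$-periodic solution in $M$, whose speed is bounded by a constant depending only on $M$, $N$, $T$ and an upper bound for $\|f\|$.
\end{theorem}

\begin{proof}
Extend $f$ to a bounded continuous $T$-periodic force on $N$. Adding $V'/j$ and smoothing, we obtain smooth $T$-periodic forces $f_{j}$ which converge uniformly to $f$ and satisfy $\hV$ strictly. Let $W$ be a smooth function on $N$, with non-degenerate critical points, such that $\langle V',W'\rangle>0$ on $\partial M$. Set
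\[
f_{*}(x,y):=W'(x)-\frac{y}{\sqrt{1+\|y\|^{2}}}.
\]
Since $f$ is bounded, $\hV$ implies that $\langle V''(x)y,y\rangle\geq0$ on $T\partial M$. Hence the forces $\lambda f_{j}+(1-\lambda)f_{*}$, with $\lambda\in[0,1]$, satisfy $\hV$ strictly. Let $F_{0}$ be a common bound for them, and let $\cB$ be given by $\hS$ with $R=1$.

Fix $j$. Consider the pairs $(\lambda,w)\in[0,1]\times TN$ such that the solution with initial datum $w$ is $T$-periodic, belongs to $\cB$, and lies in $M$. They form a compact set. None of these solutions touches $\partial M$, because $V(x(t))$ would have a maximum with positive second derivative. Thus the set is also open in the fixed point set of the family of Poincar\'{e} maps. It follows that the fixed point index of its slices does not depend on $\lambda$ (see \cite{FPS}).

For $\lambda=0$, the function $\|x'\|^{2}/2-W(x)$ decreases strictly along non-constant solutions. The slice therefore consists of the critical points of $W$ in $M$. At such a point the characteristic exponents solve $\mu^{2}+\mu=\sigma_{i}$, where $\sigma_{1},\sigma_{2}$ are the eigenvalues of $W''$, so the index is $\operatorname{sign}(\sigma_{1}\sigma_{2})$. By the Poincar\'{e}--Hopf theorem, the total index is $\chi(M)\neq0$. For $\lambda=1$ we obtain a solution $x_{j}\in\cB$ with values in $M$. A subsequence converges in $\cB$ to the required solution.
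\end{proof}

We turn to the verification of $\hS$. If $L\geq2F_{0}T^{2}$, the speed of a loop is at least $L/(2T)$, and its geodesic curvature is at most $4F_{0}T^{2}/L^{2}$. Hence its unit tangent vector, as a function of the arclength $s$, satisfies
\begin{equation}\label{eq-pseudo}
\frac{\mathrm{d}w}{\mathrm{d}s}=X(w)+O(L^{-2}),
\end{equation}
where $X$ is the geodesic vector field on $SN$. For an open set $O\subseteq SN$, let $\mu_{O}(x)$ be the arclength during which the unit tangent vector of $x$ is in $O$. From now on $T$ and $F_{0}$ are fixed.

\begin{definition}\label{def-controlled}
A vector $w\in SN$ is \emph{controlled} if there are an open set $O$ meeting its orbit and a constant $c>0$ with the following property. For every $\delta>0$ there are $L_{0}$ and a locally constant function $k\colon\cL\cap\{L\geq L_{0}\}\to\Z$ such that
\[
k(x)\geq c\,\mu_{O}(x)-\delta L(x).
\]
\end{definition}

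The controlled vectors form an open set, invariant under the geodesic flow.

\begin{lemma}\label{lem-sep}
If every vector is controlled, then for every $R$ there is a set $\cB$ as in $\hS$.
\end{lemma}

\begin{proof}
By compactness, finitely many of the sets $O$ in Definition~\ref{def-controlled} meet all the orbits. Moreover, there are $\ell_{0},c_{0}>0$ such that each orbit segment of length $\ell_{0}$ spends a time at least $2c_{0}$ in their union. By \eqref{eq-pseudo}, each arc of length $\ell_{0}$ of a long loop spends a time at least $c_{0}$ there. Adding the corresponding functions, with $\delta$ small, we find $L_{0}\geq R$, $c'>0$ and a locally constant function $k\geq c'L$ on $\{L\geq L_{0}\}$. Let $k_{0}$ be an upper bound for $k$ on the compact set $\{L=L_{0}\}$. The set
\[
\cB:=\{L\leq L_{0}\}\cup\{L\geq L_{0},\ k\leq k_{0}\}
\]
is open and closed, and $L$ is bounded on it.
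\end{proof}

The next theorem is the core of the paper. Its proof occupies Sections~\ref{sec-3} and~\ref{sec-4}.

\begin{theorem}\label{th-sep}
If $\chi(N)\neq0$, then every vector of $SN$ is controlled, for all $T$ and $F_{0}$. Consequently $\hS$ holds, and all the connected components of $\cL$ are compact.
\end{theorem}

Together, Theorems~\ref{th-cont} and~\ref{th-sep} give our existence result. For a surface with boundary, $V$ denotes a smooth function, negative in the interior, with $V=0$ and $V'\neq0$ on the boundary.

\begin{theorem}\label{th-main}
Let $M$ be a compact connected Riemannian surface, with or without boundary, such that $\chi(M)\neq0$. Let $f$ be a continuous, bounded and $T$-periodic force on $M$. If $\partial M\neq\emptyset$, assume $\hV$. Then \eqref{eq-main} has a $T$-periodic solution, whose speed is bounded by a constant depending only on $M$, $T$ and an upper bound for $\|f\|$.
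\end{theorem}

\begin{proof}
Passing to the orientation cover, which doubles $\chi$, we can suppose that $M$ is orientable. If $M$ is closed, take $N=M$. Otherwise, attach surfaces of high genus to $\partial M$ and extend the metric, so as to obtain $N$ with $\chi(N)<0$. Then apply Theorems~\ref{th-sep} and~\ref{th-cont}.
\end{proof}

\section{Intersection numbers of long loops}\label{sec-3}

Let $\chi(N)\neq0$. We write $\tN$ for $N$ itself if $N$ is a sphere. Otherwise $\tN$ is an open annulus, the quotient of the universal cover by a nontrivial deck transformation. Since loops are contractible, their \emph{lifts} to $\tN$ are closed curves of length $L$. We identify a lift with the curve of its unit tangent vectors. A compact subset of $\tN$ contains a bounded number of points of each fibre. So if a locally constant function of lifts vanishes on those that miss a fixed compact set, its sum over the lifts of a loop is locally constant.

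All the assertions about lifts are meant for $L$ above a threshold, which may depend on every other choice. The letter $C$ denotes constants independent of $L$.

\begin{definition}\label{def-effective}
An oriented simple closed geodesic $\beta$ of $\tN$ is \emph{effective} if the following vectors project to controlled vectors: the unit vectors transversal to $\beta$ and, when $\beta$ has conjugate points, the unit vectors tangent to $\beta$.
\end{definition}

\subsection{Local coordinates}\label{sec-3.1}

Let $\Sigma\subset S\tN$ be a small section of the geodesic flow through $\beta$. The return map $P$ preserves an area form, and its fixed points correspond to the simple closed geodesics near $\beta$. Coordinates $z=(u,v)$ on $\Sigma$ are \emph{canonical} if this form is a constant multiple of $\mathrm{d}u\wedge\mathrm{d}v$. We write
\[
P(z)=z+(p(z),q(z)).
\]
We call $\beta$ \emph{hyperbolic} if $\operatorname{tr}DP>2$, \emph{odd} if $\operatorname{tr}DP<2$, and \emph{parabolic} if $\operatorname{tr}DP=2$ and $DP\neq I$. If $DP=I$, the quadratic part of $(p,q)$ is $(H_{v},-H_{u})$ for a cubic form $H$. If $H$ is the cube of a linear form, possibly zero, we call $\beta$ \emph{flat}; in suitable coordinates, $(p,q)=(\kappa v^{2},0)+O(|z|^{3})$. Otherwise $H$ has a simple real linear factor, and we call $\beta$ \emph{cubic}. Taking that factor as $u$ and completing a square, we obtain
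\begin{equation}\label{eq-cubic}
p=2uv+O(|z|^{3}),\qquad q=-v^{2}+\kappa u^{2}+O(|z|^{3}).
\end{equation}

\begin{lemma}\label{lem-coord}
Let $K$ be a single geodesic, or a compact arc of geodesics, each of them parabolic or cubic. There is a section with canonical coordinates in which $K\subseteq\{v=0\}$ and, setting $g(u):=q(u,0)$,
\begin{equation}\label{eq-adapted}
p(u,v)=vA(u,v),\qquad q_{v}(u,0)=A(u,0)g'(u).
\end{equation}
We have $A\neq0$ at the parabolic points. At a cubic point, \eqref{eq-cubic} holds after a translation and a rescaling of $u$ and $v$. Near $K$, the set $\{p=0\}$ consists of the axis $\{v=0\}$ and of one transversal arc through each cubic point, on which $q=-v^{2}+O(v^{3})$. The fixed points near $K$ are the points $(u,0)$ with $g(u)=0$, and their trace is $2+A(u,0)g'(u)$.
\end{lemma}

\begin{proof}
At a parabolic point, choose the $u$-axis along the kernel of $DP-I$, which is also its image. Then $p_{u}=0\neq p_{v}$. At a cubic point use \eqref{eq-cubic}; then $p$ has a non-degenerate saddle point, and the two branches of $\{p=0\}$ are tangent to the axes. On the branch tangent to the $v$-axis we have $u=O(v^{2})$, hence $q=-v^{2}+O(v^{3})$. In both cases, the nearby fixed points lie on a smooth graph $v=\sigma(u)$ contained in $\{p=0\}$. Replacing $v$ by $v-\sigma(u)$ gives $p=vA$. The other formulas follow from $\det DP=1$. This proves the lemma for a single geodesic.

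It also shows that an arc $K$ is smooth, has finitely many cubic points, and is tangent to the $u$-axis of each of these local charts. Its orbits fill an annulus, so there is a section which they all cross once. On it, choose a function $u$ which is a coordinate along $K$ and whose differential at each cubic point is proportional to that of the $u$ in \eqref{eq-cubic}. Complete $u$ to canonical coordinates with $v=0$ on $K$, and repeat the previous argument.
\end{proof}

Let $K$ be as in the lemma, or a flat geodesic, and let $\hat{K}\subset S\tN$ be the union of its orbits. To the point reached from $\zeta\in\Sigma$ after the fraction $t\in[0,1]$ of its return time, we assign the coordinates $(z,t)$ with $z=\zeta+t(P(\zeta)-\zeta)$. Since $DP$ is unipotent along $K$, this identifies a neighborhood of $\hat{K}$ with a set $D\times\R/\Z$. The identification is smooth for $t\notin\Z$. We use $t$ as the parameter of a lift, and call its unit a \emph{lap}. An arc of length at most $2L$ has at most $CL$ laps. By \eqref{eq-pseudo},
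\begin{equation}\label{eq-lap}
\dot{z}=(p(\zeta),q(\zeta))+O(L^{-2}).
\end{equation}
In particular, the points $z_{n}:=z(n)$ satisfy $z_{n+1}=P(z_{n})+O(L^{-2})$, and $z(t)$ is within $O(L^{-2})$ of their affine interpolation. Near a hyperbolic geodesic we use Floquet coordinates instead, in which, for some $\lambda>0$,
\begin{equation}\label{eq-hyp}
(\dot{u},\dot{v})=\lambda(v,u)+O(|z|^{2}+L^{-2}).
\end{equation}

Now place $\beta$ at $z=0$, and let $\hat{\beta}$ be its orbit. Let $y$ be the signed distance from $\beta$, and let $\eta_{*}(y)$ be a cut-off function, equal to $1$ near $0$ and supported in a thin collar. Set
\[
\Phi(w):=\frac{1}{\pi}\arg\bigl(\eta_{*}(y)\,\mathrm{d}y(w)+\mathrm{i}y\bigr)\in\R/\Z
\]
in the collar, and $\Phi:=1/2$ outside. The map $\Phi$ is continuous on $S\tN\setminus\pm\hat{\beta}$, and $\Phi(-w)=-\Phi(w)$. Along a curve which is never tangent to $\beta$, it takes the value $0$ exactly at the crossings of $\beta$, and it increases there. So its variation along an arc is at least the number of crossings minus one. Its degree along a closed curve equals the number of crossings.

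Let $D$ be a compact rectangle containing $0$ in its interior, such that $D\times\R/\Z$ misses $-\hat{\beta}$. On $(D\setminus\{0\})\times\R/\Z$ we have
\begin{equation}\label{eq-Phi}
\Phi=\pm\frac{1}{\pi}\arg z+mt+\Psi(z,t),
\end{equation}
where $m$ is an integer and $\Psi$ is a bounded real function. Indeed, near $\hat{\beta}$ the pair $(\mathrm{d}y(w),y)$ equals $E(t)z+O(|z|^{2})$, with $E(t)$ continuous and invertible. This gives the degree $\pm2$ along a meridian and the boundedness of $\Psi$, while $m$ is the degree in the direction of $t$.

An eigenvector of $DP$ keeps its direction in our coordinates. Hence $m$ is the number of zeros in one period of the corresponding Jacobi field. Thus $m\geq0$, and $m>0$ if $\beta$ has conjugate points. Also $m>0$ if $\beta$ is crossed by a closed geodesic given by another fixed point in $D$.

We say that a lift is \emph{central} at a given time if $|z|\leq1/L$, either for the lift or for its reverse. Let $w$ be one of the vectors in Definition~\ref{def-effective}. There are a neighborhood $O$ of $w$ and a constant $\ell_{1}$ such that
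\begin{equation}\label{eq-O}
\text{each time spent in $O$ is within arclength $\ell_{1}$ of a crossing of $\beta$ or of a central time.}
\end{equation}
If $w$ is transversal, there is always a crossing, as close to $w$ as we like. If $w$ is tangent, then as long as the lift is near $\beta$ and not central it solves $y''+\mathcal{K}y=o(|y|+|y'|)$, where $\mathcal{K}$ is the Gaussian curvature along $\beta$. So \eqref{eq-O} follows by Sturm comparison. In particular,
\begin{equation}\label{eq-noncentral}
\deg\Phi\geq\mu_{O}/(2\ell_{1})\quad\text{along every lift which is never central.}
\end{equation}

\subsection{Saddles}\label{sec-3.2}

We now correct the degree of $\Phi$ for the lifts that come close to $\hat{\beta}$. A lift is said to be in a subset of $D$ when its coordinate $z$ is.

\begin{definition}\label{def-saddle}
A \emph{saddle} consists of an open rectangle $Q\subseteq D$, a compact rectangle $Q_{0}\subset Q$ with $0$ in its interior, and two disjoint open sets $G_{\pm}\subseteq Q\setminus Q_{0}$, the \emph{gates}. We require that $G_{+}\subseteq\{u>0\}$, that $G_{-}$ miss the half-axis $\{u\geq0,\ v=0\}$, and that $Q\cap\{v=0\}\subseteq Q_{0}\cup G_{-}\cup G_{+}$. Moreover, the arcs of lifts of length at most $2L$ must satisfy the following conditions:
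\begin{itemize}[leftmargin=32pt]
\item[$(\textsc{s}_{1})$] from $Q_{0}$, no arc leaves $Q$, forward or backward, without first meeting a gate;
\item[$(\textsc{s}_{2})$] no arc in $Q$ visits the gates in the order $(+,-,+)$ or $(-,+,-)$;
\item[$(\textsc{s}_{3})$] no arc in $Q\setminus Q_{0}$ goes from $G_{+}$ to $G_{-}$ within $\{v>0\}$, or from $G_{-}$ to $G_{+}$ within $\{v<0\}$.
\end{itemize}
\end{definition}

A \emph{transit} is an arc in $Q$ whose endpoints are in the gates. Let $\theta_{+}\in\oi{-\pi}{\pi}$ and $\theta_{-}\in\oi{0}{2\pi}$ be the determinations of $\arg z$ on $G_{+}$ and $G_{-}$. The \emph{standard variation} of a transit from $z\in G_{\sigma}$ to $z'\in G_{\sigma'}$ is $\theta_{\sigma'}(z')-\theta_{\sigma}(z)$, diminished by $2\pi$ if $(\sigma,\sigma')=(+,-)$. It corresponds to passing above the origin from $G_{-}$ to $G_{+}$, and below it from $G_{+}$ to $G_{-}$. A transit is \emph{standard} if it avoids $0$ and the variation of $\arg z$ along it is the standard one.

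\begin{lemma}\label{lem-saddle}
Transits which miss $Q_{0}$ are standard. Let $K'$ be a compact segment of fixed points containing $0$, possibly reduced to $0$, with $\hat{K}'\cap-\hat{K}'=\emptyset$. Suppose that, for every $\tau$, each neighborhood of $K'$ contains a saddle whose non-standard transits last at least $\tau$ laps. Then $\beta$ is effective.
\end{lemma}

\begin{proof}
\textit{Step 1. Additivity.} If a transit is cut into transits, their standard variations add up to its own, by $(\textsc{s}_{2})$. A transit which misses $Q_{0}$ meets the axis $\{v=0\}$ only in the gates. So it can be cut into finitely many transits, each lying in a gate or in one of the half-planes $\{\pm v>0\}$. These are standard by $(\textsc{s}_{3})$, and the first assertion follows.

A closed lift contained in $Q$ visits at most one gate, by $(\textsc{s}_{2})$ applied to two periods. Hence, if it is cut into transits, their standard variations add up to zero. If it meets neither $Q_{0}$ nor the gates, it misses the axis and does not wind around $0$.

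\step{Step 2. The function $k$.} Fix a rectangle $D$ around $K'$ such that $D\times\R/\Z$ is disjoint from its opposite. If a lift, or its reverse, is contained in $Q$, let $k$ be $m$ times the number of its laps. Otherwise, by $(\textsc{s}_{1})$, there is a finite family of disjoint transits whose interiors contain all the times spent in $Q_{0}$. Replace each of them by a path in $(D\setminus\{0\})\times\R/\Z$ with the same endpoints, the same duration, and the standard variation of $\arg z$. Do the same in the opposite solid torus, by reversing time. Let $k$ be the degree of $\Phi$ along the resulting closed curve.

Two such families have a common enlargement, and by Step~1 an enlargement does not change $k$. A family chosen for one lift serves for all the nearby ones. If one of the latter is contained in $Q$, the two definitions agree, by Step~1 and \eqref{eq-Phi}. Hence $k$ is locally constant.

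\step{Step 3. The lower bound.} Call a transit of the family \emph{deep} if it is non-standard or contains a central time. Since $0$ is a fixed point at positive distance from the gates, every deep transit lasts at least $\tau$ laps when $L$ is large. Let $r$ be the number of deep transits, $\tau_{*}$ their total duration, and $n$ the number of crossings of $\beta$ outside them. Replacing the other transits does not change the degree. By \eqref{eq-Phi} and the properties of $\Phi$,
\[
k\geq n+m\tau_{*}-Cr,
\]
where $C$ depends on $D$ but not on the saddle.

Take $w$ and $O$ as in \eqref{eq-O}. If $m>0$, then $\mu_{O}\leq2\ell_{1}(n+r)+C\tau_{*}$. If $m=0$, then $w$ is transversal and $w\notin\pm\hat{K}'$. Taking $O$ small and the saddle close to $K'$, the crossings near $w$ occur outside all transits, so that $\mu_{O}\leq2\ell_{1}n$. In both cases $k\geq c\mu_{O}-Cr$, with $c>0$ and $C$ independent of $\tau$. The same holds, with $r=0$, for lifts contained in $Q$. The sum of $r$ over the lifts of a loop is at most $CL/\tau$. As $\tau$ is arbitrary, the projection of $w$ is controlled.
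\end{proof}

The next lemma will be used to verify $(\textsc{s}_{2})$.

\begin{lemma}\label{lem-turn}
Assume \eqref{eq-adapted}, and let $\mathcal{R}=[b,b']\times[-\eta,\eta]$ with $0<g<\eta$ on $[b,b']$. Suppose that $A>0$ and $p_{u}>-1$ on $\mathcal{R}\cup P^{-1}(\mathcal{R})$, and fix $b_{0}<b$. Along an arc of a lift in $\{|v|\leq\eta\}$ whose endpoints have $u\leq b_{0}$, the maximum of $u$ does not belong to $[b,b']$.
\end{lemma}

\begin{proof}
Suppose that there are such arcs with $L\to\infty$. The affine interpolation has an interior maximum at some $z_{n}$, with $p(z_{n-1})\geq-CL^{-2}$ and $p(z_{n})\leq CL^{-2}$. In the limit we find $(u,v)\in\mathcal{R}$ such that $v\leq0$ and $P^{-1}(u,v)$ has a non-negative ordinate. But the ordinate of $P^{-1}(u,\cdot)$ has derivative $1+p_{u}>0$, and it vanishes at $g(u)>0$. This is a contradiction.
\end{proof}

\subsection{Five classes of effective geodesics}\label{sec-3.3}

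In the coordinates of Lemma~\ref{lem-coord}, consider a segment $[u_{-},u_{+}]\times\{0\}$ of fixed points, with $u_{-}\leq u_{+}$, whose interior points are parabolic with $A>0$. We call it a \emph{ridge} if there is a sequence $\varepsilon_{j}\to0^{+}$ such that each endpoint is of one of the following two kinds.
\begin{itemize}[leftmargin=28pt]
\item It is cubic, and $u_{-}<u_{+}$.
\item It is \emph{sloping}, that is, it is parabolic with $A>0$ and the following holds. For the right endpoint, there are $b_{j}\to u_{+}$ with $b_{j}>u_{+}$, $g(b_{j})=\varepsilon_{j}$ and $|g|\leq\varepsilon_{j}$ on $[u_{+},b_{j}]$. For the left endpoint, there are $a_{j}\to u_{-}$ with $a_{j}<u_{-}$, $g(a_{j})=-\varepsilon_{j}$ and $|g|\leq\varepsilon_{j}$ on $[a_{j},u_{-}]$.
\end{itemize}

\begin{proposition}\label{prop-five}
The following simple closed geodesics are effective:
\begin{itemize}[leftmargin=28pt]
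\item[$(a)$] the flat ones;
\item[$(b)$] the members of a circle of parabolic geodesics;
\item[$(c)$] the hyperbolic ones;
\item[$(d)$] the midpoint of a ridge;
\item[$(e)$] a cubic geodesic such that $g>0$ at points arbitrarily close to it.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Case $(a)$.} Here $m>0$. While $|z|\leq L^{-3/4}$, equation \eqref{eq-lap} gives $\dot{u}=\kappa v^{2}+O(L^{-2})$ and $\dot{v}=O(L^{-2})$. Fix $R$, and consider a lift which meets $\{|z|\leq R/L\}$. It stays in $\{|z|\leq L^{-3/4}\}$, and $v$ oscillates along it by at most $C/L$. Since it is closed, $|\kappa|v^{2}\leq CL^{-2}$ at some time, hence at all times. So its diameter in the $z$-plane is at most $C_{1}/L$, with $C_{1}$ independent of $R$. Take $R=C_{1}+1$.

If a lift or its reverse meets $\{|z|\leq R/L\}$, let $k$ be $m$ times the number of its laps. Otherwise let $k=\deg\Phi$. When $\min|z|=R/L$, the lift does not wind around $0$, so the two definitions agree by \eqref{eq-Phi}. Thus $k$ is locally constant. It is at least a constant times $L$ for the first kind of lifts, and \eqref{eq-noncentral} applies to the others.

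\step{Case $(b)$.} The orbits fill a torus. Take an annular section with canonical coordinates, $u$ periodic, in which the circle is $\{v=0\}$. Then \eqref{eq-adapted} holds with $g=0$, and we can suppose $A>0$. The change of variables $(u,v)\mapsto(\int A(u,0)^{-1/2}\mathrm{d}u,\,A(u,0)^{1/2}v)$ gives $p=v+O(v^{2})$. From $\det DP=1$ we then get $q=O(v^{3})$.

Fix $R$, and consider a lift with $|v_{n}|\leq R/L$ for some $n$. It stays near the torus, and its ordinates $v_{n}$ oscillate by at most $C/L$, with $C$ independent of $R$. The total increment $\Delta$ of $u$ along it is a multiple of the period of $u$, and $\Delta=\sum v_{n}+o(1)$. Choose $\Delta_{0}$ such that $|\Delta|\leq\Delta_{0}$ whenever the lift meets $\{|z|\leq1/L\}$. Call the lift \emph{special} if $|\Delta|\leq\Delta_{0}$. Special lifts satisfy $|v_{n}|\leq C_{1}/L$ for all $n$, with $C_{1}$ independent of $R$. Taking $R>C_{1}$ large, we see that they form an open and closed set.

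Let $k$ be the number of laps if the lift or its reverse is special, and $k=\deg\Phi$ otherwise. We conclude as in case $(a)$.

\smallskip
In the remaining cases we apply Lemma~\ref{lem-saddle}.

\step{Case $(c)$.} Use \eqref{eq-hyp} and $K'=\{0\}$. For small $b>0$, set
\[
Q=\oi{-2b}{2b}\times\oi{-4b}{4b},\qquad Q_{0}=[-b,b]\times[-\tfrac{b}{10},\tfrac{b}{10}],\qquad G_{\pm}=Q\cap\{\pm u>b\}.
\]
For $|v|\geq b/10$, the derivative $\dot{u}$ has the sign of $v$, which gives $(\textsc{s}_{3})$. Starting from $Q_{0}$, the bound $|u-v|\leq\frac{11}{10}b$ persists forward and $|u+v|\leq\frac{11}{10}b$ persists backward. This gives $(\textsc{s}_{1})$. In $Q$, the set $\{u\leq0,\,v\leq0,\,u+v\leq-b\}$ is forward invariant and the set $\{u\leq0,\,v\geq0,\,u-v\leq-b\}$ is backward invariant. They cover $G_{-}$, so $(+,-,+)$ is impossible. By symmetry, so is $(-,+,-)$.

Outside $\{|z|\leq1/L\}$, each half-axis is crossed only towards the first or the third quadrant. A transit which avoids this disk therefore crosses at most one half-axis, and is standard. A transit which meets the disk is arbitrarily long for large $L$.

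\step{Case $(d)$.} We first examine a cubic endpoint, say the left one. Place it for the moment at $u=0$, with \eqref{eq-cubic}. On the ridge $g=0$, so $q=O(v^{2})$ there by \eqref{eq-adapted}. Fix a small $s_{1}>0$, and let $s_{0}<s_{1}$. For $s_{0}/2\leq u\leq s_{1}$ and $|v|$ small enough, \eqref{eq-lap} gives
\[
\dot{v}\leq-\tfrac{1}{3}v^{2}+CL^{-2},\qquad\dot{u}=\alpha uv+O(L^{-2}),\qquad\tfrac12\leq\alpha\leq4,
\]
with constants independent of $s_{0}$. Take $R^{2}>3C$, and consider an arc in this region, of length at most $2L$, which starts and ends at $u=s_{1}$. If $v\leq-R/L$ at some time, this persists, and $u$ decreases from then on. That is impossible, and so is $v\geq R/L$, by the same argument backward. Hence $|v|<R/L$, and Gronwall's lemma gives $u\geq s_{1}e^{-CR}-C/L$. We fix $s_{0}<s_{1}e^{-CR}/2$. Then
\begin{equation}\label{eq-noreturn}
\text{no such arc reaches $\{u\leq s_{0}\}$.}
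\end{equation}

Now put the midpoint of the ridge at $0$. We choose $a'<a<0<b<b'$ as follows. If the left endpoint is cubic, $a$ and $a'$ are the points of the ridge at distance $s_{0}$ and $s_{0}/2$ from it. If it is sloping, $a=a_{j}$, and $a'$ is so close to $a$ that $-2\varepsilon_{j}\leq g<0$ on $[a',a]$. We choose $b$ and $b'$ symmetrically. Let $K'$ be the intersection of the ridge with $[a',b']\times\{0\}$; it does not depend on $j$.

The ridge without its cubic endpoints is a connected component of the set of parabolic geodesics, and it is an interval or a point. Reversal of orientation permutes these components and fixes no geodesic. Since an involution of an interval has a fixed point, $\hat{K}'\cap-\hat{K}'=\emptyset$.

Write $\varepsilon=\varepsilon_{j}$ and $\delta=\max_{[a',b']}|g'|$. As $g'=0$ on $K'$, we have $\delta\to0$ as $j\to\infty$. By \eqref{eq-adapted} and \eqref{eq-lap}, for $u\in[a',b']$ and small $|v|$,
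\begin{equation}\label{eq-ridge}
\dot{u}=\alpha v+O(\varepsilon),\qquad C^{-1}\leq\alpha\leq C,\qquad|\dot{v}|\leq C(\varepsilon+\delta|v|+v^{2}),
\end{equation}
with constants independent of $j$. Choose $C_{1}$ such that $v\dot{u}\geq v^{2}/(2C)$ for $|v|\geq C_{1}\varepsilon$. Let $\eta_{0}=\sqrt{\varepsilon}+\delta$. While $|v|\geq\eta_{0}$, the function $u$ is monotone and $|\dot{v}|\leq C|v||\dot{u}|$. So an arc starting from $\{|v|\leq\eta_{0}\}$ keeps $|v|\leq C_{2}\eta_{0}$, in both directions of time, as long as $u\in[a',b']$. Set $\eta=2C_{2}\eta_{0}$ and
\[
Q=\oi{a'}{b'}\times\oi{-\eta}{\eta},\quad Q_{0}=[a,b]\times[-C_{1}\varepsilon,C_{1}\varepsilon],\quad G_{-}=Q\cap\{u<a\},\quad G_{+}=Q\cap\{u>b\}.
\]
For large $j$, the rectangle $Q$ is close to $K'$, and $(\textsc{s}_{1})$ and $(\textsc{s}_{3})$ hold. Condition $(\textsc{s}_{2})$ follows from \eqref{eq-noreturn} at a cubic endpoint and from Lemma~\ref{lem-turn} at a sloping one. The two ends are exchanged by $(u,v)\mapsto(-u,-v)$.

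A non-standard transit meets both $Q_{0}$ and the line $\{u=0\}$. So $u$ varies along it by at least $d=\min\{-a,b\}$. At a sloping endpoint we have $-a\geq\varepsilon/\delta$, respectively $b\geq\varepsilon/\delta$. Hence $d/\varepsilon\to\infty$ as $j\to\infty$. On the other hand, by \eqref{eq-ridge}, within $\tau$ laps of a time spent in $Q_{0}$ the function $u$ varies by at most $C(\tau)\varepsilon$. For large $j$, the transit therefore lasts more than $\tau$ laps.

\step{Case $(e)$.} Here $\kappa\geq0$ and $K'=\{0\}$. The form \eqref{eq-cubic} is preserved when $u$ is multiplied by a nonzero constant. So we can suppose that $\kappa\leq10^{-4}$ and that $g(b)>0$ for arbitrarily small $b>0$. Take such a $b$, and $b'\in\oi{b}{2b}$ with $g>0$ on $[b,b']$. Set
\begin{gather*}
Q=\oi{-2b}{b'}\times\oi{-b}{b},\qquad Q_{0}=[-b,b]\times[-\tfrac{b}{10},\tfrac{b}{10}],\\
G_{+}=Q\cap\{u>b\},\qquad G_{-}=Q\cap\bigl(\{u<-b\}\cup\{u<\tfrac{b}{2},\ |v|>\tfrac{b}{2}\}\bigr).
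\end{gather*}
In $Q$ we have
\[
\dot{u}=2uv+e_{1},\qquad\dot{v}=-v^{2}+\kappa u^{2}+e_{2},\qquad|e_{i}|\leq C(|z|^{3}+L^{-2}).
\]
Hence $-1.1\leq\dot{v}/v^{2}\leq-0.9$ for $|v|\geq b/10$. If moreover $u\geq b/2$, then $1.9\leq\dot{u}/(uv)\leq2.1$. This gives $(\textsc{s}_{3})$. It also shows that $\{u\leq b/2,\,v\leq-b/10\}$ is forward invariant in $Q$, and that $\{u\leq b/2,\,v\geq b/10\}$ is backward invariant.

Going forward from $Q_{0}$, the bound $v\leq b/10$ persists. If $v$ decreases from $-b/10$ to $-b/2$, then $u$ drops below $b/2$, for otherwise it would be divided by more than $5$. The backward direction is symmetric, and $(\textsc{s}_{1})$ follows.

The order $(-,+,-)$ is excluded by Lemma~\ref{lem-turn}. Consider an arc in $Q$ from $G_{+}$ to $G_{+}$. By the invariance just noted, it misses $\{u<b/2,\,|v|>b/2\}$. It remains to show that it misses $\{u<-b\}$. If $\kappa>0$, then $g>0$ on $[-2b,-b]$, and we apply Lemma~\ref{lem-turn} after changing $u$ into $-u$. If $\kappa=0$, fix $R_{1}$ with $R_{1}^{2}\geq8C$. For $R_{2}\geq R_{1}$, let
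\[
\mathcal{S}=Q\cap\bigl\{|v|\geq R_{1}/L,\ |u|\leq\max\{R_{2}/L,|v|\}\bigr\}.
\]
On $\mathcal{S}$ we have $|e_{i}|\leq v^{2}/4$, if $b$ is small and $L$ is large. So the lower half of $\mathcal{S}$ is forward invariant in $Q$, and its upper half is backward invariant. As $\mathcal{S}\cap G_{+}=\emptyset$, our arc misses $\mathcal{S}$. Therefore, while $|u|\leq R_{2}/L$, it satisfies $|v|<R_{1}/L$ and $|\dot{u}|\leq2R_{1}|u|/L+2CL^{-2}$. If it reached $u=0$, Gronwall's lemma would keep $|u|\leq C_{1}/L$ up to its end, where $C_{1}$ is independent of $R_{2}$ and we take $R_{2}>C_{1}$. This is impossible, so $(\textsc{s}_{2})$ holds.

Finally, a transit which stays within distance $b/2$ of its initial point is standard. Since $|\dot{z}|\leq Cb^{2}$, non-standard transits last at least $1/(Cb)$ laps.
\end{proof}

\section{Existence of effective geodesics}\label{sec-4}

We first show that, where no geodesic is effective, all the even ones can be perturbed away.

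\begin{lemma}\label{lem-perturb}
Let $\cX$ be a compact set of oriented simple closed geodesics of $\tN$, invariant under reversal and open in the set of all such geodesics. Suppose that no element of $\cX$ is effective. Then there are reversible Finsler metrics $F_{j}$ with the following properties. They converge in $\mathcal{C}^{\infty}$ to the Riemannian norm, and coincide with it outside a prescribed conic neighborhood of the vectors tangent to $\cX$. All their closed geodesics in some fixed $\mathcal{C}^{1}$-neighborhood of $\cX$ have trace less than $2$.
\end{lemma}

\begin{proof}
\textit{Step 1. The components of $\cX$.} By Proposition~\ref{prop-five}, each element of $\cX$ is odd, parabolic or cubic. The odd ones are isolated. Let $K$ be any other connected component of $\cX$. By Lemma~\ref{lem-coord}, $K$ is a point, a smooth arc or a smooth circle.

At a parabolic point, the sign of $A$ in positively oriented coordinates is intrinsic. It changes when $K$ passes through a cubic point. So a circle has an even number of cubic points, and this number is not zero, by case $(b)$. Two consecutive cubic points of $K$ would bound a ridge, after changing $v$ into $-v$ if needed. Hence $K$ is a point or an arc, with at most one cubic point. As in case $(d)$, $K$ is disjoint from its reverse.

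Use Lemma~\ref{lem-coord} on a compact interval $J$ slightly larger than $K$. We can choose $J$ so that $g\neq0$ at its endpoints, the fixed points over $J$ belong to $\cX$, and $A(u,0)$ vanishes only at the cubic point of $K$, if any.

\step{Step 2. The sign of $g$.} We claim that there is no interval $[u_{1},u_{2}]\subseteq J$ on which $A(\cdot,0)>0$ and such that $g(u_{1})<0<g(u_{2})$. Suppose that there is one, and take small numbers $\varepsilon_{j}$ decreasing to $0$. Starting from $[u_{1},u_{2}]$, we define nested intervals $[a_{j},b_{j}]$. Inside the previous interval, $b_{j}$ is the first point where $g=\varepsilon_{j}$, and $a_{j}$ is the last point before $b_{j}$ where $g=-\varepsilon_{j}$. Then $|g|\leq\varepsilon_{j}$ on $[a_{j},b_{j}]$. The intersection of these intervals is either a point with $g'>0$, which is hyperbolic, or a ridge with sloping endpoints. Both are excluded, and the claim is proved.

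Suppose that $K$ has no cubic point, and arrange that $A>0$. By the claim, there is $u_{0}\in J$ such that $g\geq0$ to the left of $u_{0}$ and $g\leq0$ to its right. Let $h(u)=u-u_{0}$. For small $\eta>0$, compose $P$ with the shear
\begin{equation}\label{eq-shear}
(u,v)\mapsto(u,v-\eta h(u)).
\end{equation}
This leaves $p$ unchanged and replaces $g$ by $g-\eta h$. The only possible fixed point over $J$ is $(u_{0},0)$, and its trace is $2+A(u_{0},0)(g'(u_{0})-\eta)<2$.

Suppose now that $K$ has a cubic point, placed at $0$ with \eqref{eq-cubic}. We show that $g\leq0$ on $J$. Otherwise, changing $u$ into $-u$ if needed, $g(b)>0$ for some $b>0$. By the claim, $g\geq0$ on $[0,b]$. Let $[0,u_{+}]$ be the maximal interval on which $g=0$. If $u_{+}=0$, we are in case $(e)$. If $u_{+}>0$, this interval is a ridge with one cubic and one sloping endpoint. Both are excluded. By Lemma~\ref{lem-coord}, it follows that $q\leq0$ on $\{p=0\}$ near $J\times\{0\}$. Composing $P$ with \eqref{eq-shear} for $h=1$ removes all the fixed points there.

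\step{Step 3. The metrics.} The fixed points over $J$ form a compact open subset of $\cX$, disjoint from its reverse if $J$ is close to $K$. By compactness, and taking differences, we split $\cX$ into finitely many odd geodesics, finitely many compact open subsets of sets of this kind, and the reverses of these subsets.

For each such subset, let $H$ be a function on its section, supported near the subset and equal to a primitive of $h(u)$ in a smaller neighborhood. Near the section, the cotangent bundle has symplectic coordinates $(u,v,t,e)$, where $t$ is the flow time and $e+1$ is the norm. Replace the unit cosphere bundle $\{e=0\}$ by $\{e=\pm\eta\rho(t)H(u,v)\}$, where $\rho$ is a narrow bump function with integral $1$. Make the symmetric change near the opposite covectors. The supports can be taken pairwise disjoint and away from the other orbits of $\cX$.

For small $\eta$, the new hypersurface is fibrewise strictly convex, and defines a reversible Finsler metric. Its return map is $P$ composed with the time-$\eta$ map of the Hamiltonian $\pm H$. For the appropriate sign, this map is \eqref{eq-shear} in the smaller neighborhood. For small $\eta$, all the new fixed points lie in that neighborhood, so Step~2 applies. We conclude by letting $\eta\to0$.
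\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sep}]
Suppose that some vector is not controlled. The set of such vectors is compact and invariant, so it contains a minimal set $\hat{Z}$ of the geodesic flow. Its projection $Z\subseteq N$ is compact and connected. No geodesic of $\hat{Z}$ crosses transversally the projection of an effective geodesic. Nor is $Z$ the projection of an effective geodesic with conjugate points.

\step{Step 1. Four minimax problems.} We consider unoriented embedded circles in $\tN$, non-contractible if $\tN$ is an annulus. On the sphere, a circle is \emph{short} if its length is less than a fixed number, much smaller than the injectivity radius. We define a set $\cA$ of circles and a degree $d$ in four situations.
\begin{itemize}[leftmargin=32pt]
\item[(I)] $\tN$ is an annulus, $\cA=\emptyset$, and $d=0$.
\item[(II)] $\tN$ is an annulus in which $Z$ has two compact lifts $Z_{1},Z_{2}$, lying in disjoint closed disks. Then $\cA=\cA_{1}\cup\cA_{2}$, where $\cA_{i}$ is the set of circles which miss $Z_{i}$, and $d=2$.
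\item[(III)] $N$ is a sphere, and $Z$ is not a simple closed geodesic with conjugate points. Then $\cA$ is the set of circles which miss $Z$ or are short, and $d=2$.
\item[(IV)] $N$ is a sphere, and $Z$ is a simple closed geodesic with conjugate points. Then $\cA$ is the set of circles which are short or lie in one of the open disks $D_{\pm}$ defined below, and $d=2$.
\end{itemize}
When $Z$ is a simple closed geodesic, let $\lambda_{1}$ be the first periodic eigenvalue of $-y''-\mathcal{K}y$ along $Z$, with eigenfunction $\varphi>0$. Recall that $Z$ has conjugate points if and only if $\lambda_{1}<0$. In that case, for $0<|s|\leq s_{0}$, the curve $y=s\varphi$ has curvature $-s\lambda_{1}\varphi+O(s^{2})$. So it bounds a strictly convex disk disjoint from $Z$. We let $D_{\pm}$ be the disks for $s=\pm s_{0}$. A closed geodesic not contained in $D_{+}$ or $D_{-}$ must meet $Z$, for otherwise it would touch one of these convex curves from the inside.

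In each situation there is a nonzero class in degree $d$, relative to $\cA$. This is clear in (I). In (II), let $\omega_{i}$ be the class of degree $1$, relative to $\cA_{i}$, which is the coboundary of the function telling on which side of the circle $Z_{i}$ lies. After putting the two disks in standard position, we find a family of circles, parametrized by $(s_{1},s_{2})\in[-1,1]^{2}$, which pass above or below the $i$-th disk when $s_{i}=\pm1$. The class $\omega_{1}\cup\omega_{2}$ is nonzero on this relative cycle.

In (III) and (IV), let $\omega$ be the class of degree $1$ of the double cover given by the choice of a side of the circle. It vanishes on $\cA$, because there we can choose the side which does not contain $Z$ or, for a short circle, the small side; the two choices agree when both apply. On the projective plane of the great circles of a round metric, $\omega^{2}\neq0$. So this cycle is not homologous to a cycle in $\cA$.

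Fix $\Lambda$ larger than all the lengths in the chosen cycle, and not the length of a closed geodesic. This is possible by Sard's theorem.

\step{Step 2. The set $\cX$.} Let $\cX$ consist of the closed geodesics among our circles which have length at most $\Lambda$ and are not in $\cA$, taken with both orientations. If we are in (III) and $Z$ is a simple closed geodesic, we leave out $Z$, and we call this the \emph{exceptional case}.

In the exceptional case, the closed geodesics which are $\mathcal{C}^{1}$-close to $Z$ and different from $Z$ miss $Z$. Otherwise, normalizing them and passing to the limit, we would get a nontrivial periodic Jacobi field with a zero, and so $\lambda_{1}<0$.

In an annulus, the non-contractible closed curves of bounded length stay in a compact set, as one sees by comparison with a hyperbolic metric. On an orientable surface, a closed geodesic which is a $\mathcal{C}^{1}$-limit of embedded circles is simple. Hence $\cX$ is compact. In (II), its elements cross $Z_{1}$ and $Z_{2}$ transversally, since they cannot lie in a disk. In (III), they cross $Z$ transversally, by minimality. In (IV), they meet $Z$. So $\cX$ has a neighborhood disjoint from $\cA$, and is open in the set of simple closed geodesics.

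\step{Step 3. The set $\cX$ contains an effective geodesic.} Suppose not, and take $F=F_{j}$ from Lemma~\ref{lem-perturb}, with $j$ large. In (II) and (III), we require $F$ to be Riemannian near the vectors tangent to the geodesics forming $Z_{1}\cup Z_{2}$ or $Z$. In (IV), the disks $D_{\pm}$ remain strictly convex. From now on lengths refer to $F$. Let $\Pi$ be the space of our circles of length less than $\Lambda$, and replace $\cA$ by $\cA\cap\Pi$. By Step~1,
\begin{equation}\label{eq-nonzero}
H_{d}(\Pi,\cA)\neq0.
\end{equation}
If $\tN$ is an annulus, we cap off a large compact sub-annulus with two disks. Then $\Pi$ is a union of components of the space of circles of length less than $\Lambda$ in a closed surface.

By Lemma~\ref{lem-avoid}, the set $\cA$ is forward invariant under curve shortening. By compactness, each closed $F$-geodesic outside $\cA$ of length at most $\Lambda$ is close to $\cX$ or, in the exceptional case, equal to $Z$. Those close to $\cX$ have trace less than $2$. So they are finite in number and, by Lemma~\ref{lem-odd}, they satisfy the local hypothesis of Lemma~\ref{lem-minimax}.

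In the exceptional case, $Z$ satisfies that hypothesis too. Let $\ell$ be its length, and let $\cV$ be a small $\mathcal{C}^{1}$-ball of graphs $y$ over $Z$. The second variation $\int(y'^{2}-\mathcal{K}y^{2})$ is non-negative, and it can vanish only on the multiples of $\varphi$. By weak compactness, it is at least $c\|y\|_{H^{1}}^{2}$ on the functions which have a zero. Hence the graphs in $\cV$ which meet $Z$ have length at least $\ell$. It follows that $\cV\cap(\Pi^{<\ell}\cup\cA)$ consists of the two convex sets $\{y>0\}$ and $\{y<0\}$. The relative homology of $\cV$ therefore vanishes in degree $2$.

Lemma~\ref{lem-minimax} now gives $H_{d}(\Pi,\cA)=0$, against \eqref{eq-nonzero}.

\step{Step 4. Conclusion.} If $N$ is a sphere, Step~3 gives an effective geodesic which crosses $Z$ transversally or, in (IV), possibly coincides with $Z$. Both are impossible.

Let $N$ have genus $G\geq2$. Take a chain of $2G$ simple closed curves, in which consecutive curves cross once and whose complement is a disk. By situation (I), they are freely homotopic to projections $\beta_{1},\dots,\beta_{2G}$ of effective geodesics. If $Z$ met some $\beta_{i}$, it would do so tangentially, and by minimality $Z=\beta_{i}$. But $\beta_{i}$ has nonzero algebraic intersection with $\beta_{i+1}$ or $\beta_{i-1}$, so it crosses that geodesic transversally. Hence $Z$ misses all the $\beta_{i}$.

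Since the chain fills $N$, every closed curve which misses all the $\beta_{i}$ is contractible (see \cite{FaMa}). So $Z$ has a compact lift to the universal cover. Two distant translates of this lift lie in disjoint closed disks, both contained in a larger disk. The latter embeds in the quotient by a high power of a nontrivial deck transformation. We are thus in situation (II), and Step~3 gives an effective geodesic which crosses $Z_{1}$ transversally. This contradiction shows that every vector is controlled. Lemma~\ref{lem-sep} gives the rest.
\end{proof}

\section{Applications}\label{sec-5}

We start with the conjecture recalled in the Introduction. We denote by $x''_{\pi}$ the tangential component of the acceleration.

\begin{corollary}[Furi--Pera conjecture for surfaces]
Let $M\subset\R^{n}$ be a smooth compact surface without boundary, with $\chi(M)\neq0$. For every continuous, bounded and $T$-periodic tangent force $f$, the equation $x''_{\pi}=f(t,x,x')$ has a $T$-periodic solution.
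\end{corollary}

\begin{proof}
Apply Theorem~\ref{th-main} to a component of $M$ with nonzero Euler characteristic.
\end{proof}

In particular, forced oscillations exist on every ellipsoid, and on every closed connected surface of $\R^{3}$ other than a torus. The next statement is a curved counterpart of \cite[Corollary~3.2]{FeZa} for $\phi=\mathrm{Id}$ and $n=2$. In contrast with \cite{Po20}, the domain may contain closed geodesics.

\begin{corollary}[Hartman--Knobloch theorem for surfaces]
Let $M$ be a compact connected Riemannian surface with boundary, with $\chi(M)\neq0$, and let $f=f(t,x)$ be continuous and $T$-periodic. Suppose that, for all $t$ and all $x\in\partial M$,
\begin{itemize}[leftmargin=28pt]
\item $\langle V'(x),f(t,x)\rangle\geq0$;
\item $\langle V''(x)y,y\rangle\geq0$ for all $y\in T_{x}\partial M$.
\end{itemize}
Then $\nabla_{t}x'=f(t,x)$ has a $T$-periodic solution in $M$.
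\end{corollary}

\begin{proof}
The force is bounded and satisfies $\hV$, so Theorem~\ref{th-main} applies.
\end{proof}

The usual estimate for systems with friction blows up as the friction tends to zero. Our last result gives solutions which remain bounded in this limit.

\begin{corollary}
Under the assumptions of Theorem~\ref{th-main}, there is a constant $C$ such that, for every $\mu\geq0$, the equation $\nabla_{t}x'=f(t,x,x')-\mu x'$ has a $T$-periodic solution with $\|x'\|_{\infty}\leq C$.
\end{corollary}

\begin{proof}
Truncate the term $\mu y$ radially at the norm $\sup\|f\|+1$. This does not affect $\hV$, and Theorem~\ref{th-main} gives a solution with a bound independent of $\mu$. At a maximum of its speed we find $\mu\|x'\|\leq\sup\|f\|$, so the truncation is never active.
\end{proof}

\begin{remark}
The assumption $\chi(M)\neq0$ cannot be dropped for any of the four compact surfaces that it excludes. The torus, the Klein bottle, the annulus and the M\"{o}bius band all carry a flat metric with geodesic boundary and a parallel vector field $e\neq0$ tangent to the boundary. For $f=e$, condition $\hV$ holds, while $\langle x',e\rangle$ is strictly increasing along every solution.\hfill$\lhd$
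\end{remark}

\appendix

\section{Remarks on the curve shortening flow}\label{app}

Let $F$ be a reversible Finsler metric on a closed orientable surface. We consider unoriented smooth embedded circles, with the $\mathcal{C}^{\infty}$-topology, and use the superscript ${<\ell}$ for those of length less than $\ell$. Let $\kappa_{\gamma}$ be the Euler--Lagrange expression of the length along $\gamma$, evaluated on the unit normal of an auxiliary Riemannian metric and taken per unit length. Set
\[
\mathcal{U}(\ell,\varepsilon):=\bigl\{\gamma\colon|L(\gamma)-\ell|<\varepsilon^{2},\ \max|\kappa_{\gamma}|<\varepsilon\bigr\}.
\]
We use the following result of De Philippis, Marini, Mazzucchelli and Suhr \cite[Theorem~1.2]{DMMS}, which builds on Grayson \cite{Gr} and Oaks \cite{Oa}.

\begin{theorem}\label{th-csf}
For every $\rho_{0}>0$ there is a continuous semi-flow $\psi_{t}$ on the embedded circles, which does not increase the length. It is obtained by slowing down, on the circles shorter than $2\rho_{0}$, the parabolic evolution with normal velocity $\kappa_{\gamma}$. For all $\ell>2\rho_{0}$ and $\varepsilon>0$, there are $\delta>0$ and a continuous function $\tau$ with the following property. If $L(\gamma)<\ell+\delta$ and $t\geq\tau(\gamma)$, then $\psi_{t}(\gamma)$ belongs to $\mathcal{U}(\ell,\varepsilon)$ or has length less than $\ell-\delta$.
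\end{theorem}

The three lemmas below are standard consequences of the maximum principle and of Morse theory (cf.~\cite{AlMa,An,DMMS}). We prove them in the form that we need.

\begin{lemma}\label{lem-avoid}
The semi-flow preserves the set of circles which miss a given compact union of complete geodesics. It also preserves the set of circles contained in a given open disk with strictly convex boundary.
\end{lemma}

\begin{proof}
At the first time when the circle meets one of the geodesics, the contact is tangential. Near the contact, the circle is a graph $y$ over that geodesic, and $y$ has a strict sign at earlier times. Since $y=0$ is a stationary solution, $y$ solves a linear homogeneous parabolic equation. This contradicts the strong maximum principle. At a first contact with the boundary of a strictly convex disk, the velocity would point strictly inwards, which is also impossible.
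\end{proof}

\begin{lemma}\label{lem-minimax}
Let $\Pi$ be a union of components of the space of circles of length less than $\Lambda$. Let $\cA\subseteq\Pi$ be $\mathcal{C}^{1}$-open and forward invariant, with $\Pi^{<\rho}\subseteq\cA$ for some $\rho>0$. Suppose that $\Pi\setminus\cA$ contains finitely many closed geodesics. Suppose also that each of them, of length $\ell$, has arbitrarily small $\mathcal{C}^{1}$-open neighborhoods $\cV$ with
\[
H_{d}\bigl(\cV,\cV\cap(\Pi^{<\ell}\cup\cA)\bigr)=0.
\]
Then $H_{d}(\Pi,\cA)=0$.
\end{lemma}

\begin{proof}
Suppose that there is a nonzero class. Let $\ell$ be the infimum of the numbers $\lambda$ such that it is represented by a relative cycle in $\Pi^{<\lambda}$. Then $\rho\leq\ell<\Lambda$. Take $\rho_{0}<\rho/2$. Let $\cV$ be the union of disjoint neighborhoods, as in the statement, of the closed geodesics of length $\ell$ in $\Pi\setminus\cA$.

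As $\varepsilon\to0$, the circles of $\mathcal{U}(\ell,\varepsilon)$ subconverge in $\mathcal{C}^{1}$ to simple closed geodesics of length $\ell$. Hence $\mathcal{U}(\ell,\varepsilon)\cap\Pi\subseteq\cA\cup\cV$ for small $\varepsilon$. By Theorem~\ref{th-csf}, the class is represented in $\Pi^{<\ell}\cup\cA\cup\cV$. By excision, $H_{d}(\Pi^{<\ell}\cup\cA\cup\cV,\Pi^{<\ell}\cup\cA)=0$. So the class is represented in $\Pi^{<\ell}\cup\cA$ and, again by excision, in $\Pi^{<\ell}$. Since cycles have compact support, this contradicts the definition of $\ell$.
\end{proof}

\begin{lemma}\label{lem-odd}
A simple closed geodesic of length $\ell$ with trace less than $2$ has arbitrarily small $\mathcal{C}^{1}$-open neighborhoods $\cV$ such that $H_{d}(\cV,\cV^{<\ell})=0$ for every even $d$.
\end{lemma}

\begin{proof}
Write the nearby circles as graphs $y$. The second variation $\mathcal{Q}$ is the quadratic form of a periodic Sturm--Liouville operator, whose discriminant at $0$ is the trace. Since this is less than $2$, the form is non-degenerate and its index $i$ is odd (see \cite{MaWi}). Split $y=y^{-}+y^{+}$ along the negative and positive eigenspaces, and let $\cV$ be defined by $\|y^{\pm}\|_{\mathcal{C}^{1}}<r$. With $H^{1}$-norms, we have in $\cV$
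\[
L(y)=\ell+\tfrac12\mathcal{Q}(y)+O(r\|y\|^{2}),\qquad\mathrm{d}L(y)h=\mathcal{Q}(y,h)+O(r\|y\|\|h\|).
\]
Let $L(y)<\ell$, so that $y^{-}\neq0$. If $L(y^{-}+sy^{+})=\ell$ for some $s\in[0,1]$, then $\|y^{-}\|\leq Cs\|y^{+}\|$. For small $r$, the derivative with respect to $s$ is then positive. It follows that $L(y^{-}+sy^{+})<\ell$ for all $s\in[0,1]$. Thus $(\cV,\cV^{<\ell})$ retracts by deformation onto a ball of dimension $i$ relative to the complement of its center. Its homology is concentrated in degree $i$.
\end{proof}

\end{document}
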